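\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\bw}{\bar\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{\bf Optimal Subregion Reconstruction of\\ Wave Packets in AdS/CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A bulk wave packet in $AdS_3/CFT_2$ appears in the CFT as two lumps of energy. One of them can lie outside an interval whose entanglement wedge contains the packet, which rules out an exact reconstruction. We study the best fidelity $F$ with which any unitary on the interval creates the packet, as a function of the boost energy $k$ of the outer lump. In every unitary $CFT_2$, $F$ is asymptotically at most $e^{-12k^2/c}$ for $k\sim\sqrt c$ and tends to zero for $k\gg\sqrt c$. Large $c$ factorization implies $F\to1$ below the scale $2\pi k=\ln c$. In symmetric orbifolds, $F\to0$ above it. In these theories the logarithmic wall known for the HKLL operator is therefore the true threshold, and no dressing can move it. For the free $O(N)$ model in every $d\ge3$ we find the limit of $F$ in closed form.
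\end{abstract}

\tableofcontents

\section{Introduction and summary}

Entanglement wedge reconstruction \cite{ADH} states that a bulk operator in the entanglement wedge of a boundary region $A$ can be represented on $A$. Wave packets test this statement sharply, since they are localized in the bulk and have a simple form in the CFT.

In \cite{T23}, Terashima computed the energy density of a light-like wave packet in $AdS_3/CFT_2$. It consists of two lumps on the light cone, as for the shock waves of \cite{HI}. The computation has since been extended to $AdS_4$, to finite temperature and to global $AdS_3$ \cite{ext}. One lump can be outside $A$ while the packet is inside the wedge, and then no unitary on $A$ creates the packet exactly \cite{T23,SC}. This argument does not give the size of the error. The energy density is unbounded, so states with different energy densities can be arbitrarily close.

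Quantitative results are known for particular reconstructions. Let $k$ be the boost energy of the outer lump. The packet is an evanescent mode of the wedge \cite{RR}, which the AdS-Rindler HKLL operator \cite{HKLL} amplifies by $e^{\pi k}$. The large $c$ expansion of this operator breaks down at the ``wall'' $2\pi k\simeq\ln c$ \cite{T25}. For a scalar of dimension two, Doan and Do \cite{DD} dressed it with one and two stress tensors, and moved the wall seen by one-graviton probes to $2\ln c$ and $3\ln c$. It has remained open whether there is a wall that no choice of operator can move.

In this paper, we optimize over all operators. Let $F$ be the largest overlap of the packet with a state made from the vacuum by a unitary on $A$. For narrow packets, we show the following.
\begin{enumerate}
\item In every unitary $CFT_2$, the packet shifts the mean of the smeared stress tensor, while its fluctuation stays at the vacuum value up to a small fraction of the packet energy. This implies
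\begin{align}
1-F^2&\ge(1-o(1))\,24k^2/c && (k\ll\sqrt c),\nonumber\\
F&\le e^{-12k^2/c}+o(1) && (k\sim\sqrt c),\\
F&\to0 && (k\gg\sqrt c).\nonumber
\end{align}
Thus the reconstruction fails completely, far below the black hole scale $k\sim c$.
\item If the correlators factorize at large $c$, then $F\to1$ for $2\pi k\le(1-\epsilon)\ln c$.
\item In every symmetric orbifold, $F\to0$ for $2\pi k\ge(1+\epsilon)\ln c$. The threshold is therefore exactly $2\pi k\simeq\ln c$, and the range in item 2 cannot be enlarged. An example is ${\rm Sym}^N(T^4)$, the dual of the tensionless string \cite{EGG}.
\item In the free $O(N)$ model in $d\ge3$, the limit of $F$ is given by \eqref{vec}. For a packet with AdS-Rindler frequency $\omega$ and momentum $\lambda$ in $AdS_4$ higher spin gravity \cite{KP}, it reads
\begin{align}
F^2\to\frac2\pi\arcsin\min\Big\{1,\frac{\omega+\pi^{-1}\ln N}{\lambda}\Big\}.
\end{align}
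\end{enumerate}
For CFTs dual to Einstein gravity, items 1 and 2 place the threshold between $\frac1{2\pi}\ln c$ and $O(\sqrt c)$. We do not locate it within this range, and we do not know whether any theory attains $e^{-12k^2/c}$.

The fidelity was used to probe entanglement wedges in \cite{KSTU,CFL}, and \cite{CFL} relates a failure of reconstruction to stringy effects. The scale $k^2/c$ is also that of the second-order relative entropy computed from the Ryu--Takayanagi formula \cite{LRSV}. Our derivations use only the CFT.

\section{Wave packets and subregions in AdS/CFT}

\subsection{CFT operators and the algebra of an interval}

Consider a unitary $CFT_2$ with central charges $(c,c)$, vacuum $\Omega$ and a Hermitian Virasoro primary $\cO$ of weights $(h,h)$, $h>0$. We regard the Minkowski plane as a patch of the cylinder and write $u=t+x$, $v=t-x$ and $T_{00}=\Theta_u(u)+\Theta_v(v)$. For a smooth vector field $g$ on the compactified line, let $\Theta_u(g)=\int g\,\Theta_u\,du$. We omit the subscript in formulas that hold for both chiralities. We will use
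\begin{align}
&[\Theta(g),\cO(f)]=\cO(D_gf),\qquad D_gf=ig\,\partial f+i(1-h)g'f,\label{ward}\\
&\la\Theta(u)\Theta(0)\ra=\frac{c}{8\pi^2(u-i0)^4},\label{TT}\\
&\|\cO(f_1\otimes f_2)\Omega\|\propto\|f_1\|_h\|f_2\|_h,\qquad
\|f\|_h^2=\int_0^\infty \nu^{2h-1}|\hat f(\nu)|^2d\nu,\label{norm}
\end{align}
where $\hat f(\nu)=\int e^{i\nu u}f\,du$. By the Virasoro algebra, $[\Theta(g_1),\Theta(g_2)]$ is the sum of a number proportional to $c$ and of $\Theta(g_3)$, with $g_3$ independent of $c$.

Let $A=(b_1,b_2)$ be an interval at time $t_0$, with causal diamond $I_u\times I_v$. Its boost generator is
\begin{align}
K=\int_{-\infty}^\infty\xi(x)\,T_{00}(t_0,x)\,dx=K_u+K_v,\qquad \xi(x)=\frac{(x-b_1)(b_2-x)}{b_2-b_1}.
\end{align}
Here $K_u=\Theta_u(\xi_u)$ and $K_v=\Theta_v(\xi_v)$, with $\xi_u(u)=\xi(u-t_0)$ and $\xi_v(v)=\xi(t_0-v)$. Both annihilate $\Omega$.

We assume the usual properties of the von Neumann algebra $\cM$ of $A$. Fields smeared in the closed diamond are affiliated with $\cM$. The stress tensor smeared in the complement of $A$ with a real function is self-adjoint and commutes with $\cM$. The modular operator is $e^{-2\pi K}$ \cite{BW}, so that
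\begin{align}
\|e^{-\pi K}y\Omega\|=\|y^\dagger\Omega\|\le\|y\|,\qquad y\in\cM.\label{tomita}
\end{align}

\subsection{Wave packets}

The wave packet of \cite{T23} is $\psi=\phi\,\Omega$, where
\begin{align}
\phi=\frac{\cO(f)}{\|\cO(f)\Omega\|},\qquad
f=e^{-\frac{t^2+x^2}{2a^2}+ipx-i\bw t}=e^{-\frac{u^2}{4a^2}-iE_uu}\,e^{-\frac{v^2}{4a^2}-iE_vv},
\end{align}
with $E_u=(\bw-p)/2$ and $E_v=(\bw+p)/2$. As there, the packet is narrow and contains many wavelengths:
\begin{align}
\eta\equiv a+\frac1{a\bw}\to0 .
\end{align}
We keep $h$, $A$, $t_0$ and $p/\bw\in(-1,1)$ fixed. Constants $C$, and those implied by $O(\cdot)$, may depend on these data and on fixed smearing functions, but not on $a$, $\bw$ or $c$. Note that $\bw\eta^2\ge4$, so $\bw\to\infty$.

\paragraph{Position in the wedge}
At time $t_0$ the lumps are at $x=\pm t_0$. We take $-t_0<b_1<t_0<b_2$, so that the lump at $u=0$ is outside $A$ and the lump at $v=0$ is inside. The magnitudes of their boost energies are
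\begin{align}
k=-E_u\,\xi(-t_0)>0,\qquad q=E_v\,\xi(t_0)>0,
\end{align}
which are fixed multiples of $\bw$. The bulk packet is at $x_*=pt_0/\bw$, $z_*^2=t_0^2-x_*^2$. If $A$ has center $x_0$ and radius $R$, then
\begin{align}
q-k=\frac{\bw}{2R}\left(R^2-(x_*-x_0)^2-z_*^2\right).
\end{align}
Hence the packet is inside the entanglement wedge exactly when $q>k$, which we assume. Its AdS-Rindler frequency and momentum are $\omega=q-k$ and $\lambda=q+k$.

\paragraph{Action of the stress tensor}
If $g_1,\dots,g_n$ are complex vector fields with $\Theta(g_j)\Omega=0$, then
\begin{align}
\Big\|\Theta(g_1)\cdots\Theta(g_n)\psi-E^n\prod_jg_j(0)\,\psi\Big\|\le C\bw^n\eta,\label{eigen}
\end{align}
where $E$ is $E_u$ or $E_v$. To see this, commute the $\Theta$'s to the right, which replaces $f$ by $D_{g_1}\cdots D_{g_n}f$. On a function $e^{-iEu}H(u/a)$, the operator $D_g$ changes the envelope $H(y)$ into
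\begin{align}
Eg(ay)H+\frac ia\,g(ay)H'+i(1-h)g'(ay)H=E\big(g(0)H+\eta H_1\big).
\end{align}
Since $g$ and its derivatives grow at most polynomially, $H_1$ is bounded in Schwartz space if $H$ is. Moreover,
\begin{align}
\|e^{-iEu}H(u/a)\|_h^2=aE^{2h-1}\int_{-aE}^\infty\Big(1+\frac{\nu}{aE}\Big)^{2h-1}|\hat H(\nu)|^2d\nu .\label{env}
\end{align}
For $aE\ge1$ the integral is bounded above on bounded sets of Schwartz space, and bounded below for the Gaussian. This proves \eqref{eigen}. In particular,
\begin{align}
\|(K_u+k)\psi\|+\|(K_v-q)\psi\|\le Ck\eta.\label{conc}
\end{align}

\paragraph{Fidelity of reconstruction}
We define
\begin{align}
F=\sup\big\{|\la\psi|V\Omega\ra|\ :\ V\in\cM,\ \|V\|\le1\big\}.
\end{align}
The unit ball of $\cM$ is the closed convex hull of its unitaries, so it suffices to consider unitary $V$. The norm bound excludes the Reeh--Schlieder approximants, which exist for any region. It is also what entanglement wedge reconstruction provides: the bulk unitary that exchanges the empty and singly occupied states of the packet mode should have a representative of norm one, and this gives $F=1$. Replacing $\psi$ by $\tilde\psi$ changes $F$ by at most $\|\psi-\tilde\psi\|$. Therefore corrections to the state that vanish in norm do not affect the limits of $F$.

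\section{Energy fluctuations of wave packet in CFT picture}\label{sec:fl}

Let $g$ be real, and let $\sigma_\psi$ and $\sigma_0\propto\sqrt c$ be the standard deviations of $\Theta(g)$ in $\psi$ and $\Omega$. We will show that, uniformly in $c$,
\begin{align}
\la\Theta(g)\ra_\psi=Eg(0)+O(\bw\eta),\qquad \sigma_\psi=\sigma_0+O(\bw\eta).\label{mv}
\end{align}
We will also show that if $E/\sqrt c$ has a finite limit $e$, then in the state $\psi$
\begin{align}
\Theta(g)/\sqrt c\ \longrightarrow\ \text{Gaussian with mean $e\,g(0)$ and variance $\sigma_0^2/c$}\label{clt}
\end{align}
in distribution. The first formula in \eqref{mv} is the localization found in \cite{T23}. The second says that for $\bw\gg\sqrt c$ each lump has a sharp energy, so that both are found together in a single measurement.

\paragraph{Mean and variance}
Split $g=g_++g_-$, where $\Theta(g_-)$ contains the modes $L_n$ with $n>0$ and half of the $L_0$ term. Then $\Theta(g_-)\Omega=0$ and $\Theta(g_+)=\Theta(g_-)^\dagger$. The mean is $2\,{\rm Re}\la\Theta(g_-)\ra_\psi$, and \eqref{eigen} gives the first formula.

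Put $\Gamma=\Theta(g_-)-\la\Theta(g_-)\ra_\psi$, so that $\sigma_\psi=\|(\Gamma+\Gamma^\dagger)\psi\|$ and $\|\Gamma\psi\|\le C\bw\eta$. We have $[\Gamma,\Gamma^\dagger]=\sigma_0^2+\Theta(g_3)$ with $g_3$ real, the constant being fixed by the vacuum expectation value. Hence
\begin{align}
\|\Gamma^\dagger\psi\|^2=\|\Gamma\psi\|^2+\sigma_0^2+O(\bw)=\sigma_0^2+O(\bw^2\eta^2),
\end{align}
and the triangle inequality gives the second formula.

\paragraph{Distribution}
Call the operators $\Theta(g_\pm)/\sqrt c$, for arbitrary fixed $g$, letters. The commutator of two letters is a $c$-independent number plus $c^{-1/2}$ times a linear combination of letters. By \eqref{eigen}, the expectation value of a normal-ordered word tends to the product of the numbers $e\,g_\pm(0)$. Normal ordering a general word gives its Wick expansion, plus $c^{-1/2}$ times shorter words. By induction on the length, all words have bounded expectation values and the extra terms vanish in the limit. Thus all moments tend to those of the Gaussian, which proves \eqref{clt}. The same argument applies to $\Omega$, with mean zero.

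\section{Reconstruction of wave packet from a subregion}

\subsection{General $CFT_2$}

For every $\delta>0$ there is $C_\delta$ such that, for all $c$ and all $\eta\le1/C_\delta$,
\begin{align}
1-F^2\ \ge\ \left[1+\left((1+\delta)\frac{\sqrt{c/24}}{k}+C_\delta\eta\right)^2\right]^{-1}.\label{univ1}
\end{align}
Furthermore, if $k/\sqrt c\to\gamma<\infty$, then
\begin{align}
\limsup F\le e^{-12\gamma^2}.\label{univ2}
\end{align}
These give item 1 of the summary. They need no assumption on the spectrum or on factorization.

Both follow from measuring $\Theta_u(g)$ with $g$ supported outside $I_u$. We normalize $g$ by $E_ug(0)=k$. In Appendix \ref{app:g} we show that
\begin{align}
\inf_g\sigma_0^2=\frac c{96},\label{opt}
\end{align}
and we fix a $g$, independent of $c$, that comes close to the infimum.

Let $V\in\cM$ be unitary, $F_V=|\la\psi|V\Omega\ra|$ and $\mu=\la\Theta(g)\ra_\psi$. Since $V$ commutes with $\Theta(g)$, this observable has mean $0$ and standard deviation $\sigma_0$ in $V\Omega$. Now
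\begin{align}
\mu\la\psi|V\Omega\ra=\la\psi|\Theta(g)V\Omega\ra-\la(\Theta(g)-\mu)\psi|V\Omega\ra .
\end{align}
The vector $\Theta(g)V\Omega$ is orthogonal to $V\Omega$, and $(\Theta(g)-\mu)\psi$ is orthogonal to $\psi$. Thus we obtain Fleming's inequality \cite{Fl},
\begin{align}
|\mu|\,F_V\le(\sigma_0+\sigma_\psi)\sqrt{1-F_V^2}.
\end{align}
By \eqref{mv}, $\mu=k(1+O(\eta))$ and $\sigma_0+\sigma_\psi=2\sigma_0+O(k\eta)$. Together with \eqref{opt}, this proves \eqref{univ1}.

For \eqref{univ2}, put $Y=\Theta(g)/\sqrt c$ and $s^2=\sigma_0^2/c$. For a positive continuous function $b$ with $b$ and $1/b$ bounded,
\begin{align}
|\la\psi|V\Omega\ra|=|\la b(Y)^{-1}\psi|V\,b(Y)\Omega\ra|\le\|b(Y)^{-1}\psi\|\,\|b(Y)\Omega\|.
\end{align}
The right side does not depend on $V$, and by \eqref{clt} it tends to its Gaussian value. Take $b(y)=e^{\tau y}$ for $|y|\le M$, continued as a constant on each side, and then send $M\to\infty$. This gives $\limsup F\le e^{-\tau\gamma+2\tau^2s^2}$. The minimum over $\tau$ is $e^{-\gamma^2/8s^2}$, and $s^2$ can be arbitrarily close to $1/96$.

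\subsection{Large $c$ $CFT_2$ below the logarithmic scale}\label{sec:low}

Consider now a family of CFTs with $c\to\infty$ that factorizes, in the sense that for $n\ge3$
\begin{align}
|\la\cO(f_1)\cdots\cO(f_n)\ra_{\rm conn}|\le C_n\,c^{1-n/2}\prod_j\|f_j\|_{C^{m_n}}.\label{fact}
\end{align}
Here the $f_j$ are supported in any given compact subset of the cylinder, and $C_n,m_n$ may depend on this set but not on $c$. Suppose that $2\pi k\le(1-\epsilon)\ln c$. We will construct a field $X$ smeared in the diamond of $A$ and show that
\begin{align}
F\to1,\qquad \big\|\big(e^{i\theta(X+X^\dagger)}-e^{i\theta(\phi+\phi^\dagger)}\big)\Psi\big\|\to0 .\label{low}
\end{align}
In this formula $\theta$ is fixed, and $\Psi$ is made from $\Omega$ by any fixed product of $\phi$, $\phi^\dagger$ and fields $\cO(f_j)$ with fixed $f_j$.\footnote{If $\Phi=X+X^\dagger$ or $\phi+\phi^\dagger$ is not essentially self-adjoint, define $e^{i\theta\Phi}$ by exponentiating the self-adjoint off-diagonal $2\times2$ matrix with entries $\bar\Phi$ and $\Phi^*$, and compressing to the vectors $(\Psi,\Psi)/\sqrt2$. This is a contraction with the same localization, and it obeys the Taylor estimate used below.}

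The field $X$ is a version of the HKLL operator. Its error on fixed probe states was estimated from a bound of the form \eqref{fact} in \cite{DD}, where the continuation \eqref{refl} is also used. To obtain bounded operators, we must control products of $X$ with itself.

\paragraph{Construction}
We say that $\cO(f)$ has size $B$ if $f$ is supported in a fixed compact set and each $\|f\|_{C^m}$ is at most $B$ times a polynomial in $k$. We call it tame if it has size $1$. By \eqref{env}, $\phi$ is tame. Let $\phi_0$ be obtained from $\phi$ by multiplying $f$ by a fixed product cutoff, equal to $1$ near the origin and supported where $u\notin\bar I_u$ and $v\in I_v$. By \eqref{norm} and \eqref{env}, $(\phi-\phi_0)\Omega\to0$ and $\phi^\dagger\Omega\to0$.

Choose a M\"obius coordinate $w$ with $I_u=\{w>0\}$ and $\xi_u\partial_u=w\partial_w$. Let $R_u$ reflect test functions by $w\to-w$. The vector $\cO(w)\Omega$ is analytic for ${\rm Im}\,w>0$, and $e^{isK_u}\cO(w)\Omega=e^{hs}\cO(e^sw)\Omega$. Continuing to $s=i\pi$ gives, for a field $Z$ smeared in $I_u$,
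\begin{align}
e^{-\pi K_u}Z\Omega=e^{i\pi h}(R_uZ)\Omega .\label{refl}
\end{align}
The same holds for $v$. We take $Z=R_u\phi_0$, which is tame and smeared in the diamond.

For a real function $m(\nu)=\int\check m(s)e^{is\nu}ds$, define
\begin{align}
m^u[Z]=\int ds\,\check m(s)\,e^{isK_u}Ze^{-isK_u},
\end{align}
and similarly $m^v[Z]$. Then $m^u[Z]\Omega=m(K_u)Z\Omega$ and $m^u[Z]^\dagger\Omega=m(-K_u)Z^\dagger\Omega$. The flow preserves $w>0$ and $w<0$, and increases $C^m$ norms at most exponentially in $|s|$. So this operation multiplies sizes by at most $\sup_s e^{s^2/2}|\check m(s)|$. We use
\begin{align}
\chi_{\nu_0}(\nu)=\int_{|\nu'-\nu_0|\le\delta k}\frac{d\nu'}{\sqrt{2\pi}}\,e^{-(\nu-\nu')^2/2},\qquad m_{\nu_0}(\nu)=e^{-\pi\nu}\chi_{\nu_0}(\nu).
\end{align}
Gaussian integration gives $|\check\chi_{\nu_0}|\le Ck\,e^{-s^2/2}$ and $|\check m_{\nu_0}|\le Ck\,e^{-\pi(\nu_0-\delta k)}e^{-s^2/2}$. Fix $\delta>0$ with $2\delta k<q-k$ and $(1+\delta)(1-\epsilon)<1$, and set
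\begin{align}
X=e^{-i\pi h}\,m_{-k}^u\big[\chi_q^v[Z]\big].
\end{align}
This field is smeared in the closed diamond and has size $B=e^{\pi(1+\delta)k}$. On the vacuum it is much smaller, because \eqref{refl} gives
\begin{align}
X\Omega&=\chi_{-k}(K_u)\,\chi_q(K_v)\,\phi_0\Omega=X_1\Omega,\nonumber\\
X^\dagger\Omega&=e^{2\pi ih}\,m_{-k}(-K_u)\,m_q(-K_v)\,(R_vZ^\dagger)\Omega=X_2\Omega .\label{outer}
\end{align}
Here $X_1$ is a tame field, and $X_2$ is a field of exponentially small size $e^{-\pi(q-k-2\delta k)}$. By \eqref{conc} and Chebyshev's inequality, $X\Omega-\psi\to0$. Also $X^\dagger\Omega\to0$.

\paragraph{Correlation functions}
Take a connected $n$-point function, $n\ge3$, of the operators $X,X^\dagger,\phi,\phi^\dagger,\cO(f_j)$. In every term of its expansion in ordinary correlators, the first and the last operator act directly on the vacuum. By \eqref{outer}, both can be replaced exactly by tame fields. At most $n-2$ factors of size $B$ remain, so \eqref{fact} bounds the connected function by
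\begin{align}
{\rm poly}(k)\,\big(B/\sqrt c\big)^{n-2}.
\end{align}
This tends to zero, since $B/\sqrt c$ is bounded by a negative power of $c$ and $k=O(\ln c)$. The two-point functions are bounded, so every correlator is given by Wick's theorem up to $o(1)$. In the two-point functions, and therefore in all correlators, $X$ can be replaced by $\phi$ up to $o(1)$.

In particular $\|(X^\dagger X-1)\Omega\|\to0$. Let $V\in\cM$ be the partial isometry in the polar decomposition $X=V|X|$ of the closure. Since $|1-t|\le|1-t^2|$ for $t\ge0$,
\begin{align}
\|V\Omega-X\Omega\|\le\|(X^\dagger X-1)\Omega\| .\label{polar}
\end{align}
Hence $F\to1$. For the second statement in \eqref{low}, expand both exponentials. The terms of each fixed order agree on $\Psi$ in the limit. The remainder of $e^{i\theta\Phi}\Psi$ after $M$ terms is at most $|\theta|^M\|\Phi^M\Psi\|/M!$, and Wick's theorem gives $\limsup\|\Phi^M\Psi\|\le C^M\sqrt{M!}$. Sending $M\to\infty$ completes the proof.

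\paragraph{Remark on the leading order}
The unitary $e^{i\theta(\phi+\phi^\dagger)}$ is the one that was shown in \cite{T23} to have no exact representative on $A$. By \eqref{low}, it does have one with vanishing error below the wall. There is no contradiction, since the energy of the outer lump is then far below the vacuum fluctuation $\sqrt c$.

\subsection{Symmetric orbifolds}\label{sec:orb}

Fix a seed CFT with central charge $c_0$, a primary $o$ and interval algebra $\cM_0$. In its $N$-th symmetric orbifold, $c=Nc_0$, and we take $\cO=N^{-1/2}\sum_io_i$. We will show that for every $0<\delta<1$ and all $N$,
\begin{align}
F\le2\sqrt N\,e^{-\pi(1-\delta)k}+C_\delta\eta,\label{orb}
\end{align}
where $C_\delta$ may depend on the seed. The connected functions of $\cO$ are $N^{1-n/2}$ times those of $o$, so \eqref{fact} holds. Combining \eqref{orb} with \eqref{low}, we get as $N\to\infty$
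\begin{align}
F\to\begin{cases}1,& 2\pi k\le(1-\epsilon)\ln N,\\[2pt] 0,& 2\pi k\ge(1+\epsilon)\ln N.\end{cases}\label{wall}
\end{align}

\paragraph{Reduction to one copy}
Both $\psi$ and $\Omega$ are untwisted states. The untwisted subalgebra of $\cM$ is invariant under the modular flow. By Takesaki's theorem \cite{Tak}, the compression of $V\in\cM$ to the untwisted sector is therefore given by an element of this subalgebra, with no larger norm. So it suffices to consider contractions $V\in\cM_0^{\otimes N}$.

For a seed vector $\Xi$, let $W(\Xi)=N^{-1/2}\sum_i\Omega\otimes\cdots\otimes\Xi\otimes\cdots\otimes\Omega$, with $\Xi$ in the $i$-th place. Then $\psi=W(\psi_0)$, where $\psi_0\perp\Omega$ is the packet in the seed. Suppose that
\begin{align}
\psi_0=\psi'+\psi'',\qquad|\la\psi'|y\Omega\ra|\le\beta\|y\|\quad\text{for all }y\in\cM_0 .\label{split}
\end{align}
Taking the vacuum expectation value of $V$ in all copies but one gives a contraction in $\cM_0$. Hence $|\la W(\psi')|V\Omega\ra|\le\sqrt N\beta$. Also $|\la\Omega|\psi''\ra|=|\la\Omega|\psi'\ra|\le\beta$, and so
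\begin{align}
\|W(\psi'')\|^2=\|\psi''\|^2+(N-1)|\la\Omega|\psi''\ra|^2\le\|\psi''\|^2+N\beta^2.
\end{align}
We conclude that\footnote{A $\ln N$ threshold for hiding one excited system among $N$ copies is familiar from the convex-split lemma \cite{ADJ}.}
\begin{align}
F\le\|\psi''\|+2\sqrt N\beta .\label{copy}
\end{align}

\paragraph{Redshifting the inner lump}
By \eqref{tomita}, states of negative boost energy are exponentially hard to create from $A$, as discussed in \cite{BR}. This does not apply to $\psi_0$, whose boost energy $q-k$ is positive. However, the positive part $q$ is located in $A$, and we can remove it by a unitary on $A$.

Let $U=e^{i\Theta_v(g)}\in\cM_0$, with $g$ compactly supported in $I_v$ and $g(0)=0$. By the transformation law of the stress tensor \cite{FH},
\begin{align}
U^\dagger KU=K_u+\Theta_v(\tilde\xi)+{\rm const},
\end{align}
where $\tilde\xi$ is $\xi_v$ transported by the flow of $g$. For the appropriate sign of $g'(0)$ we have $\tilde\xi(0)=e^{-|g'(0)|}\xi_v(0)$. We can thus fix $g$, independently of $a$, $\bw$ and $N$, so that $\tilde q\equiv E_v\tilde\xi(0)\le\delta k/2$. In the seed theory, the constant and the vacuum fluctuation of $\Theta_v(\tilde\xi)$ are fixed numbers, while $k\eta\to\infty$. Hence \eqref{conc} and \eqref{mv} give
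\begin{align}
\|(K+k-\tilde q)\,U\psi_0\|\le C_\delta k\eta .
\end{align}
Let $\Pi$ be the spectral projection on $K\le-(1-\delta)k$, and put $\psi'=U^\dagger\Pi U\psi_0$. On the range of $1-\Pi$ we have $K+k-\tilde q\ge\delta k/2$, so $\|\psi''\|=O(\eta)$. For $y\in\cM_0$, applying \eqref{tomita} to $Uy$ gives
\begin{align}
|\la\psi'|y\Omega\ra|\le\|\Pi\,Uy\Omega\|\le e^{-\pi(1-\delta)k}\|e^{-\pi K}Uy\Omega\|\le e^{-\pi(1-\delta)k}\|y\| .
\end{align}
Now \eqref{copy} proves \eqref{orb}.

\paragraph{Consequences}
The supremum in $F$ includes every bounded operator built from multi-trace operators, stress tensors, higher spin currents and twist fields on $A$. None of them moves the wall. This is consistent with \cite{DD}, whose shifted walls refer to graviton probes only.

The coherent state of \cite{T23} has the same threshold. For $k=O(\ln N)$ the tame field $\phi$ obeys Wick's theorem in the limit, so $\la\psi|e^{i\theta(\phi+\phi^\dagger)}\Omega\ra\to i\theta e^{-\theta^2/2}$. For such $k$ above the wall, every contraction $V\in\cM$ therefore satisfies
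\begin{align}
\|V\Omega-e^{i\theta(\phi+\phi^\dagger)}\Omega\|\ge|\theta|e^{-\theta^2/2}-o(1).
\end{align}

\subsection{Vector model in $d\ge3$}

Finally, consider the singlet sector of $N$ free massless scalars, with $\cO\propto\sum_i:\!\varphi_i^2\!:$. Let $A$ be the half-space $x^1>0$ at $t=0$, and take
\begin{align}
f(x)=e^{-|x-x_s|^2/2a^2+ip\cdot(x-x_s)},\qquad x_s^0<-|x_s^1| .
\end{align}
Here $|\cdot|$ is the Euclidean norm and $p=(\bw,\vec p\,)$ is future timelike, with $x_s$ and $p/\bw$ fixed. A particle passing through $x_s$ with momentum $P$ has boost energy $\ell(P)=x_s^1P^0-x_s^0P^1$. Put
\begin{align}
\omega=\ell(p),\qquad\lambda^2=\omega^2+(\bw^2-\vec p^{\,2})\big((x_s^0)^2-(x_s^1)^2\big).
\end{align}
At $t=0$ the bulk packet is at $x^1=\omega/\bw$. We assume that it is in the wedge, $\omega>0$. Let $N\to\infty$ and $\eta\to0$ in such a way that $\min\{1,(\omega+\pi^{-1}\ln N)/\lambda\}\to r$. The result is
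\begin{align}
F^2\ \to\ {\rm Prob}\,(|\cos\vartheta|\le r)=\frac{\int_0^r(1-s^2)^{(d-4)/2}ds}{\int_0^1(1-s^2)^{(d-4)/2}ds},\label{vec}
\end{align}
where $\vartheta$ is the polar angle of a uniformly distributed point on $S^{d-2}$. This equals $\frac2\pi\arcsin r$ for $d=3$ and $r$ for $d=4$. The fidelity starts to drop at $\pi(\lambda-\omega)=\ln N$, as in \eqref{wall}, but it now decreases continuously.

Again $\psi=W(\psi_0)$, where $\psi_0$ is a two-particle state of one scalar. Let $K_1,K_2$ be the boost generators of the two particles. In Appendix \ref{app:two} we show two facts:
\begin{itemize}
\item[(i)] The joint distribution of $(K_1,K_2)/\bw$ in $\psi_0$ tends to that of $(\omega\pm\lambda\cos\vartheta)/2\bw$.
\item[(ii)] There is a two-particle vector $\tilde\psi_0$ with $\|\tilde\psi_0-\psi_0\|\to0$ whose Schmidt rank is at most polynomial in $\bw$.
\end{itemize}
Let $\alpha^\dagger(e)$ create the one-particle state $e$, and let $J$ be the modular conjugation. For the free field, the result of \cite{BW} means that
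\begin{align}
B(e)=\alpha^\dagger(e)+\alpha(Je^{-\pi K}e),\qquad B'(e)=\alpha^\dagger(e)+\alpha(Je^{\pi K}e)
\end{align}
are affiliated with $\cM_0$ and with its commutant, respectively, whenever they are defined.

\paragraph{Upper bound}
Take $\kappa=\frac1{2\pi}\ln N+\delta\bw$. Let $e,e'$ be unit vectors, with $e$ in the spectral subspace $K<-\kappa$. Then $\bar e=Je^{\pi K}e$ has norm at most $e^{-\pi\kappa}$, and
\begin{align}
\alpha^\dagger(e)\alpha^\dagger(e')\Omega=B'(e)\,e'-\la\bar e|e'\ra\Omega .
\end{align}
For $y\in\cM_0$ we have $\la B'(e)e'|y\Omega\ra=\la e'|y\bar e\ra$. Thus this vector has overlap at most $2e^{-\pi\kappa}\|y\|$ with $y\Omega$.

Let $\psi'$ be the part of $\tilde\psi_0$ with $\min(K_1,K_2)<-\kappa$. By (ii), it is a combination of such vectors, and the absolute values of the coefficients have a polynomially bounded sum. So \eqref{split} holds with $\sqrt N\beta\le{\rm poly}(\bw)\,e^{-\pi\delta\bw}\to0$, and \eqref{copy} gives
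\begin{align}
F^2\le{\rm Prob}\,(K_1,K_2\ge-\kappa)+o(1).
\end{align}
Using (i) and then sending $\delta\to0$, we get the upper bound in \eqref{vec}.

\paragraph{Lower bound}
Now take $\kappa=\frac{1-\delta}{2\pi}\ln N$. Project $\psi_0$ on the region $K_1,K_2>-\kappa$, $K_1+K_2>\omega/2$. Approximate the result, up to $o(1)$, by a finite sum of product vectors supported in bounded rectangles of this region. Normalizing it gives
\begin{align}
\Xi=\sum_{m,n}\Xi_{mn}\,\alpha^\dagger(e_m)\alpha^\dagger(e_n)\Omega .
\end{align}
The operator $Q=\sum\Xi_{mn}:\!B(e_m)B(e_n)\!:$ is affiliated with $\cM_0$, and it satisfies
\begin{align}
Q\Omega=\Xi,\qquad\|Q^\dagger\Omega\|=\|e^{-\pi(K_1+K_2)}\Xi\|\le e^{-\pi\omega/2}.
\end{align}
The kernel of its $\alpha^\dagger\alpha$ term has Hilbert--Schmidt norm at most $C\|e^{-\pi K_2}\Xi\|\le Ce^{\pi\kappa}$. Hence $\|Q^\dagger Q\Omega\|\le Ce^{\pi\kappa}$.

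The singlet $X=N^{-1/2}\sum_iQ_i$ has $X\Omega=W(\Xi)$. Separating equal and unequal copies in $X^\dagger X$, we find
\begin{align}
\|(X^\dagger X-1)\Omega\|\le N^{-1/2}\|Q^\dagger Q\Omega\|+\sqrt2\,\|Q^\dagger\Omega\|\to0 .
\end{align}
By \eqref{polar}, $F\ge|\la\psi_0|\Xi\ra|-o(1)$. By (i), the condition $K_1+K_2>\omega/2$ holds with probability tending to one, so $|\la\psi_0|\Xi\ra|^2={\rm Prob}\,(K_1,K_2>-\kappa)+o(1)$. Using (i) again and sending $\delta\to0$ completes the proof of \eqref{vec}.

\appendix

\section{Optimal smearing of the stress tensor}\label{app:g}

On the complement of $\bar I_u$ in the compactified line, use the coordinate $s\in\mathbb R$ with $ds=du/|\xi_u|$ and $s=0$ at $u=0$. Write $g=|\xi_u|\,G(s)$, with $G$ real, smooth and compactly supported. The normalization $E_ug(0)=k$ means $G(0)=1$. Since $e^s$ is a M\"obius coordinate, \eqref{TT} gives
\begin{align}
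\sigma_0^2=\frac c{8\pi^2}\int\frac{G(s)G(s')\,ds\,ds'}{\big(2\sinh\frac{s-s'-i0}2\big)^4}
=\frac c{96\pi^2}\int_{-\infty}^\infty\nu(1+\nu^2)\coth(\pi\nu)\,|\hat G(\nu)|^2d\nu .
\end{align}
Here we used that $|\hat G|^2$ is even, together with
\begin{align}
\Big(2\sinh\frac{s-i0}2\Big)^{-4}=\frac16\int_{-\infty}^\infty\frac{\nu(1+\nu^2)}{1-e^{-2\pi\nu}}\,e^{-i\nu s}d\nu .
\end{align}
From $\tanh(\pi\nu)/\nu=\frac2\pi\sum_{n\ge0}(\nu^2+(n+\frac12)^2)^{-1}$ we get
\begin{align}
\int_{-\infty}^\infty\frac{\tanh\pi\nu}{\nu(1+\nu^2)}\,d\nu=2\sum_{n\ge0}\frac1{(n+\frac12)(n+\frac32)}=4 .
\end{align}
The Cauchy--Schwarz inequality applied to $1=\frac1{2\pi}\int\hat G\,d\nu$ then gives $1\le96\sigma_0^2/c$. Equality holds for $\hat G\propto\tanh(\pi\nu)/(\nu(1+\nu^2))$. The quadratic form $\sigma_0^2/c$ is equivalent to the squared Sobolev $H^{3/2}$ norm. In this norm $C_c^\infty$ is dense and $G(0)$ is continuous, which proves \eqref{opt}.

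\section{Two-particle state in the vector model}\label{app:two}

With respect to the Lorentz invariant measure, the wave function is
\begin{align}
\psi_0(P_1,P_2)\propto e^{-iP\cdot x_s}\,e^{-a^2|P-p|^2/2},\qquad P=P_1+P_2 .
\end{align}
The total momentum has density proportional to $(-P^2)^{(d-4)/2}e^{-a^2|P-p|^2}$ in the forward cone. Thus $a|P-p|$ has bounded moments, and $(P-p)/\bw\to0$. Given $P$, we have $P_{1,2}=\frac12(P\pm\sqrt{-P^2}\,n)$, with $n$ uniform on the unit sphere orthogonal to $P$. At $P=p$ this gives $\ell(P_{1,2})=(\omega\pm\lambda\cos\vartheta)/2$.

To show (i), write $e^{isK_j/\bw}$ as a boost about $x_s$ of rapidity $s/\bw$, followed by a translation. The generator of this boost differentiates only the Gaussian, so on $\psi_0$ it has norm at most
\begin{align}
C\,\big\|\,|P_j|\,a^2|P-p|\,\psi_0\big\|\le C\bw a .
\end{align}
The boost therefore changes $\psi_0$ by $O(a)$. The translation multiplies it by the phase $e^{is\ell(P_j)/\bw+iO(|P_j|/\bw^2)}$. Operations on different particles commute. So the joint characteristic functions of $K_j/\bw$ and of $\ell(P_j)/\bw$ have the same limit, which proves (i).

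To show (ii), restrict to $P_j^0\le2\bw$, which changes $\psi_0$ by $o(1)$. Divide the spatial momenta into cubes of side $\bw^{-M}$, and replace the Gaussian by its value at the center of each product of two cubes. The Gaussian has a bounded Lipschitz constant. The measure of the region and the normalization factor are bounded by powers of $\bw$ that do not depend on $M$. Hence the error is $o(1)$ for a large fixed $M$. The phase is a product of one-particle phases, so the Schmidt rank is at most the number of cubes.

\begin{thebibliography}{99}
\bibitem{ADH} A.~Almheiri, X.~Dong and D.~Harlow, arXiv:1411.7041; X.~Dong, D.~Harlow and A.~C.~Wall, arXiv:1601.05416.
\bibitem{T23} S.~Terashima, ``Wave packets in AdS/CFT correspondence,'' arXiv:2304.08478.
\bibitem{HI} G.~T.~Horowitz and N.~Itzhaki, ``Black holes, shock waves, and causality in the AdS/CFT correspondence,'' hep-th/9901012.
\bibitem{ext} N.~Tanahashi, S.~Terashima and S.~Yoshikawa, arXiv:2503.11485 and arXiv:2601.04647; S.~Yoshikawa, arXiv:2605.25481.
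\bibitem{SC} S.~Sugishita and S.~Terashima, ``Subregion complementarity in AdS/CFT,'' arXiv:2309.04231; S.~Terashima, ``Entanglement wedge reconstruction without holographic quantum error correction,'' arXiv:2607.08684.
\bibitem{RR} S.-J.~Rey and V.~Rosenhaus, ``Scanning tunneling macroscopy, black holes, and AdS/CFT bulk locality,'' arXiv:1403.3943.
\bibitem{HKLL} A.~Hamilton, D.~Kabat, G.~Lifschytz and D.~A.~Lowe, hep-th/0606141.
\bibitem{T25} S.~Terashima, ``Holography at finite N: Breakdown of bulk reconstruction for subregions,'' arXiv:2508.11592.
\bibitem{DD} L.~M.~Doan and T.~N.~Do, ``Moving the logarithmic wall of AdS-Rindler reconstruction with stress-tensor dressing,'' arXiv:2612.42425.
\bibitem{EGG} L.~Eberhardt, M.~R.~Gaberdiel and R.~Gopakumar, arXiv:1812.01007.
\bibitem{KP} I.~R.~Klebanov and A.~M.~Polyakov, hep-th/0210114.
\bibitem{KSTU} Y.~Kusuki, Y.~Suzuki, T.~Takayanagi and K.~Umemoto, ``Looking at shadows of entanglement wedges,'' arXiv:1912.08423.
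\bibitem{CFL} V.~Chandrasekaran, T.~Faulkner and A.~Levine, ``Scattering strings off quantum extremal surfaces,'' arXiv:2108.01093.
\bibitem{LRSV} N.~Lashkari, C.~Rabideau, P.~Sabella-Garnier and M.~Van Raamsdonk, arXiv:1412.3514.
\bibitem{BW} J.~J.~Bisognano and E.~H.~Wichmann, J.\ Math.\ Phys.\ {\bf 16} (1975) 985; R.~Brunetti, D.~Guido and R.~Longo, Commun.\ Math.\ Phys.\ {\bf 156} (1993) 201.
\bibitem{Fl} G.~N.~Fleming, ``Uses of a quantum master inequality,'' preprint (2001).
\bibitem{Tak} M.~Takesaki, J.\ Funct.\ Anal.\ {\bf 9} (1972) 306.
\bibitem{ADJ} A.~Anshu, V.~K.~Devabathini and R.~Jain, Phys.\ Rev.\ Lett.\ {\bf 119} (2017) 120506.
\bibitem{BR} J.~Blanco-Romero and F.~Almenares Mendoza, ``Modular lower bounds on Reeh--Schlieder state preparation,'' arXiv:2605.18640.
\bibitem{FH} C.~J.~Fewster and S.~Hollands, ``Quantum energy inequalities in two-dimensional conformal field theory,'' math-ph/0412028.
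\end{thebibliography}
\end{document}
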